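# Representability of v-sheaves by Noetherian formal schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give necessary and sufficient conditions for a v-sheaf to be represented by a separated formal scheme formally of finite type over a Noetherian base. In particular, Takaya's representability theorem for v-sheaf modifications holds without good covers and without any hypothesis over a perfectoid base. Reducedness, excellence and thickness are not needed for existence either. We deduce that parahoric level structures on a shtuka over any separated Noetherian $p$-adic formal scheme form a projective formal scheme. We also show that canonical integral models of Shimura varieties at one parahoric level yield canonical models, as schemes, at every smaller parahoric level.

## 1. Introduction

### Known results

We use Gleason's prekimberlites [Gle], recalled in §2. The best general representability criterion I know of is the following.

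**Theorem** (Takaya [Tak, Theorem 1]). *Let $R$ be a reduced excellent complete adic ring with a good cover $(R_\bullet,\Gamma_\bullet)$. Let $Y$ be a thick prekimberlite, formally adic over $\operatorname{Spd}R$, with $Y^{\rm an}\cong(\operatorname{Spd}R)^{\rm an}$ and with $Y^{\rm red}$ perfectly of finite type over $R_{\rm red}$. Suppose that $Y\times_{\operatorname{Spd}R}\operatorname{Spd}R_\infty$ is a perfectoid formal scheme adic over $R_\infty$. Then $Y$ is represented by a unique proper formal $R$-scheme that has a maximal good cover and analytic locus $(\operatorname{Spa}R)^{\rm an}$.*

Good covers are restrictive. For $p$-adic $R$ they force $R[1/p]$ to be sousperfectoid. Their existence is left open in [Tak, §5.5] even for general normal $R$ with smooth generic fibre, and it fails for $\mathbb Z_p\langle x^2,x^3\rangle$ (Example 5.3).

Takaya applies his criterion to the closure of the generic fibre in the space of parahoric level structures, over bases with good covers [Tak, Theorem 2]. Starting from canonical integral models of Shimura varieties at hyperspecial level, he obtains models at smaller parahoric levels as algebraic spaces [Tak, Theorem 6.32]. He leaves open whether they are schemes. Madapusi and Youcis [MY], whose integral models are by convention algebraic spaces, combine this result with their hyperspecial models.

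Lourenço [SW, Theorem 18.4.2] and Anschütz–Gleason–Lourenço–Richarz [AGLR] show that suitable formal schemes and kimberlites are determined by their generic fibre, reduction and specialization map. These are full faithfulness results, and they do not describe an essential image.

### New results

Throughout, $\mathfrak S$ is a separated Noetherian formal scheme on which $p$ is topologically nilpotent, and $S=\mathfrak S_{\rm red}$. A Noetherian formal $\mathfrak S$-scheme $\mathfrak X$ is *formally of finite type* (fft) if $\mathfrak X_{\rm red}\to S$ is of finite type. It is *of finite type* if it is also adic over $\mathfrak S$. An adic space over $\mathfrak S$ is *quasi-affinoid* if it is isomorphic over $\mathfrak S$ to a quasicompact open subspace of $\mathfrak A^{\rm an}$, with $\mathfrak A$ affine and fft.

**Theorem A.** *A small v-sheaf $Y$ over $\mathfrak S^\diamond$ is represented by a separated fft formal $\mathfrak S$-scheme $\mathfrak Y$ if and only if the following conditions hold.*

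* *(a) $Y$ is a valuative prekimberlite, and $Y^{\rm red}$ is perfectly of finite type over $S$.*
* *(b) $Y^{\rm an}\cong U^\diamond$ over $\mathfrak S^\diamond$, where $U=\mathfrak X^{\rm an}$ for some fft $\mathfrak X$.*
* *(c) $Y^{\rm red}$ is covered by opens $V$ whose tubes $\operatorname{sp}^{-1}(V)\subset U$ are quasi-affinoid.*
* *(d) Some surjection $\operatorname{Spa}(P,P^+)\to Y^{\rm an}$ from an affinoid perfectoid space extends to a quasicompact map $\operatorname{Spd}P^+\to Y$.*

*One can choose $\mathfrak Y$ with $\mathfrak Y^{\rm an}=U$. If $Y$ is formally adic over $\mathfrak S^\diamond$, then (d) may be omitted and $\mathfrak Y$ is of finite type. If $\mathfrak X_{\rm red}$ is proper over $S$, then "valuative" may be omitted.*

No relation between $\mathfrak X$ and $Y^{\rm red}$ is assumed. Condition (c) cannot be dropped (Example 5.4).

Call $\mathfrak Y$ *saturated* if
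$$\operatorname{sp}_*\mathcal O_U^{\circ\circ}\subset\mathcal O_{\mathfrak Y}\subset\operatorname{sp}_*\mathcal O_U^+$$
and a local section $f$ of $\operatorname{sp}_*\mathcal O^+_U$ lies in $\mathcal O_{\mathfrak Y}$ whenever $f^p$ does.

**Corollary B.** *Let $Y$ be a prekimberlite, formally adic over $\mathfrak S^\diamond$, with $Y^{\rm red}$ perfectly of finite type over $S$. Suppose (b) holds with $\mathfrak X$ finite over $\mathfrak S$.*

1. *$Y$ is represented by a separated formal $\mathfrak S$-scheme $\mathfrak Y$ of finite type with $\mathfrak Y^{\rm an}=U$.*
2. *If $Y$ is thick, then $\mathfrak Y$ is proper over $\mathfrak S$.*
3. *If moreover $\mathfrak S$ is excellent and $U$ is reduced, there is a unique saturated such $\mathfrak Y$. Under the hypotheses of Takaya's theorem, it is his formal scheme.*

Takaya's setting is the case $\mathfrak X=\mathfrak S=\operatorname{Spf}R$.

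**Theorem C.** *Let $F/\mathbb Q_p$ be finite, and let $\mathcal G'\to\mathcal G$ be parahoric $O_F$-models of a reductive group, corresponding to an inclusion of parahoric subgroups. Let $\mathfrak S$ be a separated Noetherian $p$-adic formal $O_F$-scheme, and let $\mathcal P:\mathfrak S^\diamond\to\operatorname{Sht}_{\mathcal G}$ be a shtuka over $\operatorname{Spd}O_F$. Then the whole fibre product*
$$Y=\operatorname{Sht}_{\mathcal G'}\times_{\operatorname{Sht}_{\mathcal G}}\mathfrak S^\diamond$$
*is represented by a proper formal $\mathfrak S$-scheme $\mathfrak Y$ whose generic fibre is finite étale over that of $\mathfrak S$. One can choose $\mathfrak Y$ to carry a relatively ample line bundle that is trivial on the generic fibre.*

**Theorem D.** *Let $(\mathbf G,\mathbf X)$ be a Shimura datum satisfying (SV5), and let $\mathsf K'_p\subset\mathsf K_p$ be arbitrary parahoric subgroups. If canonical integral models $\mathscr S_{\mathsf K}$ in the sense of Pappas–Rapoport exist at level $\mathsf K_p$, then they exist as schemes at level $\mathsf K'_p$, and $\mathscr S_{\mathsf K'}\to\mathscr S_{\mathsf K}$ is projective.*

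We do not prove Scholze's representability conjecture for integral local Shimura varieties, and we do not construct local model diagrams.

### Method and credit

We show that the specialization map of $Y$ comes from a proper morphism defined on the reduction of a blow-up of $\mathfrak X$. We then contract the blow-up along this morphism.

The contraction is modelled on Artin's criterion [Art, §6]. The obstruction to lifting functions is removed by taking $p$-th powers, as in Keel [Kee] and Witaszek [Wit]. Lemma 3.1 concerns sheaves studied by Heuer [Heu]. Lemma 5.1 is a variant of the specialization principle of [AGLR]. Sections 6 and 7 use Takaya's description of level structures over perfectoid rings and follow his verification of the Pappas–Rapoport axioms.

## 2. Preliminaries

The letters $q,q'$ denote powers of $p$. For a perfectoid Huber pair $(P,P^+)$, put $\widetilde P^+=P^+/P^{\circ\circ}$. This ring is perfect. Both it and $\operatorname{Spd}P^+$ are unchanged by tilting, and we identify a perfectoid space over $U$ with its tilt over $U^\diamond$.

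A *geometric point* of $U$ is a map $x:\operatorname{Spa}(C,C^+)\to U$, where $C$ is a complete algebraically closed nonarchimedean field and $C^+$ is an open bounded valuation subring. Then $\widetilde C^+$ is a valuation ring of the residue field $k_C$. We write $x_0$ for the restriction of $x$ to $\operatorname{Spa}(C,O_C)$. If $U=\mathfrak X^{\rm an}$ and $X=\mathfrak X_{\rm red}$, then $x$ induces a morphism $\bar x:\operatorname{Spec}\widetilde C^+\to X^{\rm perf}$.

### Blow-ups

We use two standard facts about a Noetherian formal scheme $\mathfrak X$; see [BL] and [FK, Chapter II, §§1, 3 and Appendix A].

**(B1)** Admissible blow-ups do not change $\mathfrak X^{\rm an}$. They form a cofiltered system, are stable under composition, and extend from open formal subschemes. Given finitely many quasicompact opens of $\mathfrak X^{\rm an}$ and finitely many sections of $\mathcal O^+$ on them, there is an admissible blow-up on which these come from open formal subschemes and regular functions.

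**(B2)** Suppose $\mathfrak X$ has an invertible ideal of definition. Then $\mathcal O_{\mathfrak X}\subset\operatorname{sp}_*\mathcal O^+$. Moreover, every field-valued point of $X$ has the form $\bar x_0$ after a field extension.

For the last assertion, divide the local ring of an affine chart by a minimal prime, dominate the quotient by a discrete valuation ring, and enlarge that ring. The hypothesis of (B2) holds after one blow-up and persists under further ones. We always arrange it.

We also use that a morphism of Noetherian formal schemes which preserves analytic points is adic [Tak, Lemma 2.1].

Call $\mathfrak X$ *positive* if it has an invertible ideal of definition whose pullback to $X$, as a line bundle, is ample.

**Lemma 2.1.** *Admissible blow-ups of positive formal schemes are positive. If $\mathfrak X$ is fft and $\mathfrak X^{\rm an}$ is quasi-affinoid, then $\mathfrak X$ has a positive admissible blow-up.*

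*Proof.* Suppose $\mathcal J$ witnesses positivity, and let $\mathfrak X'$ be the blow-up of $\mathcal K$. Then $\mathcal K\mathcal O_{\mathfrak X'}$ is relatively ample. Hence $\mathcal J^n\mathcal K\mathcal O_{\mathfrak X'}$ witnesses positivity for $n\gg0$.

The blow-up of an affine formal scheme in an ideal of definition is positive, and positivity passes to opens. So in the second assertion, (B1) gives $\mathfrak X^{\rm an}\cong\mathfrak W^{\rm an}$ with $\mathfrak W$ positive and fft. We finish by Raynaud's argument.

Locally over $\operatorname{Spf}R\subset\mathfrak S$, the rings of $\mathfrak W$ are quotients of rings $R\langle y_1,\dots,y_r\rangle[[t_1,\dots,t_s]]$. Apply (B1) to finitely many such charts and their coordinates. By (B2), the $t_i$ remain topologically nilpotent, the relations hold, and the resulting local morphisms glue. Thus the isomorphism extends to an adic morphism $\mathfrak X'\to\mathfrak W$ from a blow-up of $\mathfrak X$.

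Likewise its inverse extends to $\mathfrak W'\to\mathfrak X'$, where $\mathfrak W'$ is the blow-up of some $\mathcal K\subset\mathcal O_{\mathfrak W}$. Let $\mathfrak X''$ be the blow-up of $\mathcal K\mathcal O_{\mathfrak X'}$. The universal properties give morphisms $\mathfrak X''\rightleftarrows\mathfrak W'$. They are mutually inverse on analytic loci, hence mutually inverse by (B2). So $\mathfrak X''$ is positive. ∎

### v-sheaves

**(V1)** A quasicompact map of small v-sheaves that is surjective on topological spaces is surjective [Sch, Lemma 12.11]. In particular, closed subsheaves are determined by their geometric points.

**(V2)** The functor $Z\mapsto Z^\diamond$ is fully faithful on perfect schemes [SW, Proposition 18.3.1]. Adic homomorphisms of adic rings induce qcqs maps of v-sheaves [Gle, Lemma 2.26].

**(V3)** The following definitions and facts are from [Gle, §§3–4]; see also [Tak, §3.2].

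The reduction of $Y$ is the functor $Y^{\rm red}(Z')=\operatorname{Hom}(Z'^\diamond,Y)$ on perfect schemes. A map $Y\to Y'$ is *formally adic* if $(Y^{\rm red})^\diamond=Y\times_{Y'}(Y'^{\rm red})^\diamond$. A small v-sheaf $Y$ is a *prekimberlite* if:

* its diagonal is a formally adic closed immersion;
* it is *v-formalizing*, meaning that every map $\operatorname{Spa}(P,P^+)\to Y$ extends, after a v-cover, to a map $\operatorname{Spd}P^+\to Y$;
* $Z=Y^{\rm red}$ is a perfect scheme and $Z^\diamond\to Y$ is a closed immersion.

Such an extension is called a *formalization*, and it is unique. The scheme $Z$ is separated. The complement of $Z^\diamond$ is $Y^{\rm an}$.

A geometric point $x$ of $Y$ has a specialization
$$\sigma(x):\operatorname{Spec}\widetilde C^+\to Z,$$
functorial in $(C,C^+)$ and in $Y$. It is the reduction of the formalization when one exists. The image of the closed point defines a continuous map $\operatorname{sp}:|Y^{\rm an}|\to|Z|$, and $Y$ is *thick* if this map is surjective.

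The prekimberlite $Y$ is *valuative* if its sheaf-theoretic specialization map is partially proper. We use the following consequence: given $x_0:\operatorname{Spa}(C,O_C)\to Y^{\rm an}$, each extension of $\sigma(x_0)$ to $\operatorname{Spec}\widetilde C^+$ equals $\sigma(x)$ for a unique extension $x$ of $x_0$.

For a separated formal scheme $\mathfrak Y$, the sheaf $\mathfrak Y^\diamond$ is a valuative prekimberlite with reduction $\mathfrak Y_{\rm red}^{\rm perf}$, and $\sigma(x)=\bar x$.

**Lemma 2.2.** *Condition (d) holds for $Y=\mathfrak Y^\diamond$ with $\mathfrak Y$ separated and Noetherian. It also holds for a prekimberlite that is formally adic over $\mathfrak S^\diamond$ and satisfies (b). An affinoid perfectoid v-cover of a cover as in (d) is again such a cover.*

*Proof.* The last assertion follows from (V2). For the others, choose a formalizable surjection $T=\operatorname{Spa}(P,P^+)\to Y^{\rm an}$ with $T$ totally disconnected.

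Open covers of $T$ split. So in the first case, $T\to\mathfrak Y^{\rm an}$ comes from an adic morphism $\operatorname{Spf}P^+\to\mathfrak Y$, and (V2) applies.

In the second case $T$ maps to $\mathfrak S^{\rm an}$. The same argument shows that the composite $\operatorname{Spd}P^+\to Y\to\mathfrak S^\diamond$ is quasicompact. The second map is separated, so the first is quasicompact. ∎

**Lemma 2.3.** *Let $Y$ be a small v-formalizing v-sheaf, separated over $\mathfrak S^\diamond$. Suppose $Y\times_{\mathfrak S^\diamond}S^\diamond\cong Z^\diamond$ for a perfect scheme $Z$. Then $Y$ is a prekimberlite, formally adic over $\mathfrak S^\diamond$, with reduction $Z$.*

*Proof.* For a perfect scheme $Z'$, every map $Z'^\diamond\to\mathfrak S^\diamond$ factors through the closed subsheaf $S^\diamond$. Hence $Y^{\rm red}=Z$ by (V2), the map $Z^\diamond\to Y$ is a closed immersion, and $Y$ is formally adic. The diagonal of $Y$ is closed. It is formally adic because the preimage of $Z^\diamond\times Z^\diamond$ is $Z^\diamond$. ∎

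## 3. Specialization comes from a blow-up

We consider two kinds of functions on geometric points:

* type (i), with values in $\widetilde C^+$, such as those induced by sections of $\mathcal O^+$;
* type (ii), with values in $C^\times/(1+C^{\circ\circ})$, such as those induced by sections of $\mathcal O^\times$.

We require compatibility with all morphisms of geometric points. These morphisms induce injections on both kinds of values. Type (ii) is needed only in §6.

**Lemma 3.1.** *Let $W\subset\mathfrak X^{\rm an}$ be a quasicompact open, and let $T\to W$ be a surjection from a qcqs perfectoid space. Let $a$ be a function on $W$ of type (i), resp. (ii). Suppose that, locally on $T$, it is induced by sections of $\mathcal O_T^+$, resp. $\mathcal O_T^\times$. Then some power $a^m$ is, locally on $W$, induced by sections of $\mathcal O_W^+$, resp. $\mathcal O_W^\times$. In case (i), $m$ can be taken to be a power of $p$.*

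*Proof.* By quasicompactness it suffices to work near a point $u\in W$. Let $(K,K^+)$ be its completed residue field. Choose a geometric point $x$ over $u$ with $C=\widehat{\overline K}$.

The absolute Galois group of $K$ acts by automorphisms of $x_0$, so it fixes $a(x_0)=a(x)$. This group surjects onto $\operatorname{Aut}(k_C/k_K)$, and $k_C$ is an algebraic closure of $k_K$. So every invariant element of $k_C$ is purely inseparable over $k_K$.

In case (i), it follows that for some $q$,
$$a(x)^q\in k_K\cap\widetilde C^+=K^+/K^{\circ\circ}.$$
In case (ii), the group $|C^\times|/|K^\times|$ is torsion. Hence a power of $a(x)$ is the product of the class of an element of $K^\times$ and an invariant element of $k_C^\times$. A further power therefore comes from $K^\times$.

In both cases, by density, there are an exponent $m$, a quasicompact open $W'\ni u$, and a section $f$ of $\mathcal O^+$, resp. $\mathcal O^\times$, on $W'$ that induces $a(x)^m$ at $x$.

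Let $y$ be a geometric point supported at a generalization of $u$. Then $y_0$ factors through $x_0$, so $f$ induces $a^m$ at $y$ as well.

Let $E\subset T_{W'}$ be the set where $f$ does not induce $a^m$. We claim that $E$ is closed. Locally, let $\tilde a$ induce $a$ and let $\varpi$ be a pseudo-uniformizer. Put $h=f-\tilde a^m$, resp. $h=f/\tilde a^m-1$. The complement of $E$ is then the open set $\bigcup_n\{|h^n|\le|\varpi|\}$.

Thus $E$ is compact in the constructible topology. Let $W''$ run over the quasicompact open neighbourhoods of $u$ in $W'$. The intersection of the $T_{W''}$ is the preimage of the set of generalizations of $u$, so it misses $E$. By compactness, one $T_{W''}$ misses $E$. Since $T\to W$ is surjective, $f$ induces $a^m$ on $W''$. ∎

**Proposition 3.2.** *Let $Y$ be a prekimberlite over $\mathfrak S^\diamond$ satisfying (b), with $Z=Y^{\rm red}$ perfectly of finite type over $S$. After an admissible blow-up of $\mathfrak X$, there are a reduced separated $S$-scheme $Z_1$ of finite type with perfection $Z$, and an $S$-morphism $\pi:X\to Z_1$, such that*
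$$\sigma(x)=\pi^{\rm perf}\circ\bar x\tag{1}$$
*for every geometric point $x$ of $U$. In particular, tubes of opens of $Z$ are quasicompact. If $Y$ is valuative, or if $X$ is proper over $S$, then $\pi$ is proper.*

*Proof.* **Construction on perfections.** Choose a formalizable surjection $T=\operatorname{Spa}(P,P^+)\to U$. Let $\tau:\operatorname{Spec}\widetilde P^+\to Z$ be the reduction of its formalization.

Let $V\subset Z$ be an affine open lying over an affine open $\operatorname{Spf}R\subset\mathfrak S$, and let $W$ be its tube. The open $\tau^{-1}(V)$ is a finite union of principal opens $D(\bar g)$. So $T_W$ is the finite union of the rational subsets $\{|g|=1\}$, and $W$ is quasicompact.

Each $a\in\mathcal O(V)$ defines a function $x\mapsto\sigma(x)^*a$ of type (i) on $W$. On $\{|g|=1\}$ it is induced by any lift of $\tau^*a$ to $P^+[1/g]$. So Lemma 3.1 applies to it.

Write $\mathcal O(V)$ as the perfection of an $R$-subalgebra generated by $a_1,\dots,a_r$. By Lemma 3.1 and (B1), after a blow-up $W$ is covered by the analytic loci of finitely many opens $\mathfrak X_j\subset\mathfrak X$, with functions $f_{jl}\in\mathcal O(\mathfrak X_j)$ inducing $a_l^q$. Put $X_j=(\mathfrak X_j)_{\rm red}$.

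Both $\sigma(x)$ and $\bar x$ are $S$-morphisms. So every polynomial relation over $R$ among the $a_l$ holds for the $\bar f_{jl}^{1/q}$ at every $\bar x$. By (B2), it holds on $X_j^{\rm perf}$. Hence $a_l\mapsto\bar f_{jl}^{1/q}$ defines a morphism $X_j^{\rm perf}\to V$ satisfying (1).

Do this simultaneously for a finite cover of $Z$. By (B2), the resulting opens cover $X$ and the morphisms agree on overlaps. We obtain $X^{\rm perf}\to Z$.

**Descent to finite type.** By [BS, Proposition 3.13], $Z$ is the perfection of a finitely presented $S^{\rm perf}$-scheme. Descend that scheme to a finite stage of $S^{\rm perf}=\varprojlim S$ and twist by Frobenius. This gives a reduced $S$-scheme $Z_1$ of finite type with perfection $Z$. Define
$$Z_q=\bigl(|Z|,\ \mathcal O_S[\mathcal O_{Z_1}^{\,q}]\bigr),\tag{2}$$
where the structure sheaf is the $\mathcal O_S$-subalgebra of $\mathcal O_{Z_1}$ generated by the $q$-th powers. This is another model of finite type, and $Z_1\to Z_q$ is finite. By finite generation, our morphism comes from a morphism $X\to Z_q$ for large $q$. Rename this model $Z_1$.

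**Properness.** If $X$ is proper over $S$, then $\pi$ is proper because $Z_1$ is separated.

Suppose instead that $Y$ is valuative. We check the valuative criterion. Consider a valuation ring $A$ with fraction field $L$, and compatible maps $\xi:\operatorname{Spec}L\to X$ and $z:\operatorname{Spec}A\to Z_1$. We may extend the valued field. So by (B2) we may assume that $L=k_C$ and $\xi=\bar x_0$. Then $A$ is perfect, and $z$ lifts uniquely to $Z$.

Put $C^+=O_C\times_{k_C}A$. On affine charts one sees that $x\mapsto\bar x$ is a bijection from extensions of $x_0$ to $\operatorname{Spa}(C,C^+)$ onto extensions of $\xi$ to $\operatorname{Spec}A$. By valuativity, exactly one extension has $\sigma(x)=z$. By (1), exactly one extension of $\xi$ lifts $z$. ∎

## 4. Contraction

**Proposition 4.1.** *Let $R$ be a Noetherian complete adic ring in which $p$ is topologically nilpotent, and let $\mathfrak X$ be a positive fft formal $R$-scheme. Let $D$ be a reduced $R_{\rm red}$-algebra of finite type, and let $\pi:X\to\operatorname{Spec}D$ be a proper $R$-morphism. Put*
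$$D_q=R[D^q]\subset D,\qquad B=\Gamma(\mathfrak X,\mathcal O)\times_{\Gamma(X,\mathcal O)}D_q .$$
*For all sufficiently large $q$, the following hold.*

1. *$B$ is Noetherian, the map $B\to D_q$ is surjective, and $B$ is adically complete for its kernel.*
2. *$\mathfrak X\to\operatorname{Spf}B$ is adic and proper, and it is an isomorphism on analytic loci.*
3. *$H^1(\mathfrak X,1+\mathcal I)$ is killed by $q$, where $\mathcal I=\ker(\mathcal O_{\mathfrak X}\to\mathcal O_X)$.*

The morphism $\pi$ need not be surjective.

*Proof.* **Step 1: vanishing.** Let $\mathcal J$ witness positivity. The powers of $\mathcal I$ give a finite filtration of $\mathcal J^n/\mathcal J^{n+1}$. Its graded pieces are fixed coherent sheaves on $X$, twisted by the $n$-th power of an ample line bundle. Serre vanishing over $D$ gives $H^1(\mathcal J^n/\mathcal J^{n+1})=0$ for $n\gg0$.

For $n\gg0$ the sheaf $\mathcal J^n/\mathcal J^{n+1}$ is also globally generated, since ampleness is insensitive to nilpotents. By the vanishing, its sections lift successively to sections of $\mathcal J^n$. After replacing $\mathcal J$ by a power, we may therefore assume
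$$H^1(\mathcal J^n/\mathcal J^{n+1})=0\quad(n\ge1),\qquad\mathcal J=(t_1,\dots,t_s)\mathcal O_{\mathfrak X}\tag{3}$$
for global functions $t_i$. In particular, $\Gamma(\mathcal O_{\mathfrak X})\to\Gamma(\mathcal O_{\mathfrak X}/\mathcal J)$ is surjective.

**Step 2: lifting powers.** Take $q=p^k$ with $\mathcal I^{k+1}\subset\mathcal J$. Since $p\in\mathcal I$, the congruence $u\equiv v\pmod{\mathcal I}$ implies $u^q\equiv v^q\pmod{\mathcal J}$. So for $a\in\Gamma(X,\mathcal O)$, the $q$-th powers of local lifts of $a$ glue modulo $\mathcal J$. By Step 1, $a^q$ lifts to $\mathfrak X$.

The $q$-th power map also sends $1+\mathcal I$ into $1+\mathcal J$. The latter sheaf is complete for the filtration by the $1+\mathcal J^n$, whose graded pieces are $\mathcal J^n/\mathcal J^{n+1}$. By (3) and successive approximation, every Čech 1-cocycle in $1+\mathcal J$ on a finite affine cover is a coboundary. This proves assertion 3.

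**Step 3: algebraization.** Let $d_1,\dots,d_r$ generate $D$ over $R$, and choose lifts $b_j\in\Gamma(\mathfrak X,\mathcal O)$ of $\pi^*d_j^q$. Put
$$A=R\langle y_1,\dots,y_r\rangle[[z_1,\dots,z_s]],\qquad\mathfrak a=(R^{\circ\circ},z_1,\dots,z_s).$$
Define $A\to B$ by $y_j\mapsto(b_j,d_j^q)$ and $z_i\mapsto(t_i,0)$. We also write $t_i$ for $(t_i,0)\in B$. The composite $A\to D_q$ is surjective.

The morphism $\mathfrak X\to\operatorname{Spf}A$ is adic by (3). On reductions it is proper, because $D$ is finite over $D_q$. Since $\mathfrak X$ is Noetherian, $\mathfrak X\to\operatorname{Spf}A$ is proper.

By Grothendieck's algebraization and existence theorems [EGA, 5.4.5, 5.1.4], $\mathfrak X$ is the completion of a projective $A$-scheme $\mathcal X$, and the ideal $(t)\mathcal O_{\mathcal X}$ is invertible and ample. The ring
$$B'=\Gamma(\mathcal X,\mathcal O)=\Gamma(\mathfrak X,\mathcal O)$$
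is finite over $A$. Hence $B\subset B'\times D_q$ is finite over $A$. In particular, $B$ is Noetherian and $\mathfrak a$-adically complete.

Let $\mathfrak n=\ker(B\to D_q)=\Gamma(\mathfrak X,\mathcal I)$. This is an ideal of both $B$ and $B'$, and
$$(t)B\subset\mathfrak aB\subset\mathfrak n.$$
A power of $\mathfrak n\mathcal O_{\mathcal X}$ lies in $(t)\mathcal O_{\mathcal X}$, because this holds after completion. The morphism $\mathcal X\to\operatorname{Spec}B'$ is surjective, so $\mathfrak n^m\subset(t)B'$ for some $m$. Therefore
$$\mathfrak n^{m+1}\subset(t)\mathfrak n\subset(t)B.$$
Thus $\mathfrak n$, $\mathfrak aB$ and $(t)B$ define the same topology. This proves assertion 1, and shows that $\mathfrak X\to\operatorname{Spf}B$ is adic and proper.

**Step 4: the analytic locus.** The kernel and cokernel of $B\to B'$ are killed by $\mathfrak n$. Hence $B[1/t_i]=B'[1/t_i]$.

On $\mathcal X[1/t_i]$ the ample sheaf $(t)\mathcal O_{\mathcal X}$ is trivial. So this scheme is quasi-affine and proper over $A[1/z_i]$, hence finite over it. It follows that $\mathcal X[1/t_i]=\operatorname{Spec}B[1/t_i]$.

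The open subset of $\mathcal X$ where $t_i$ generates the ample sheaf $(t)\mathcal O_{\mathcal X}$ is affine, say $\operatorname{Spec}E_i$. It is the preimage of the chart
$$B_i=B[t_1/t_i,\dots,t_s/t_i]\subset B[1/t_i]$$
under the proper map $\mathcal X\to\operatorname{Bl}_{(t)}\operatorname{Spec}B$. So $E_i$ is finite over $B_i$, and $B_i\subset E_i\subset B_i[1/t_i]$.

The $t_i$-adic completions of $B_i$ and $E_i$ therefore give the same Tate ring after inverting $t_i$, and have the same integral closure in it. The corresponding affinoids cover $(\operatorname{Spa}B)^{\rm an}$, and their preimages are the corresponding affinoids of $\mathfrak X^{\rm an}$. This proves assertion 2. ∎

## 5. Proofs of Theorem A and Corollary B

**Lemma 5.1.** *Let $Y_1,Y_2$ be prekimberlites over $\mathfrak S^\diamond$ satisfying (d). Suppose that, over $\mathfrak S^\diamond$, they have the same analytic locus $U^\diamond$ as in (b), the same reduction $Z$, and the same specializations $\sigma(x)$ for geometric points $x$ of $U$. Then these identifications extend to an isomorphism $Y_1\cong Y_2$ over $\mathfrak S^\diamond$.*

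*Proof.* By Lemma 2.2, there is one surjection $T=\operatorname{Spa}(P,P^+)\to U$ with quasicompact formalizations $\operatorname{Spd}P^+\to Y_i$ for both $i$. Their reductions $\tau_i:\operatorname{Spec}\widetilde P^+\to Z$ agree after pullback to $\widetilde C^+$ for every geometric point of $T$.

An element of $P^+$ that is topologically nilpotent at every point lies in $P^{\circ\circ}$. Since $Z$ is separated, it follows that $\tau_1=\tau_2$.

Put $Q=\operatorname{Spd}P^+\sqcup Z^\diamond$. Each map $Q\to Y_i$ is quasicompact and surjective on points, hence surjective by (V1). So $Y_i$ is the quotient of $Q$ by the closed equivalence relation $Q\times_{Y_i}Q\subset Q\times Q$.

A geometric point of $Q$ lies either in $T$ or in $(\operatorname{Spec}\widetilde P^+)^\diamond\sqcup Z^\diamond$. In the first case its image lies in $U^\diamond$, and in the second case it lies in $Z^\diamond$. In both cases the image is independent of $i$. So the two equivalence relations have the same geometric points, and they coincide by (V1).

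The two maps $Q\to\mathfrak S^\diamond$ also agree on geometric points. They are equal because $\mathfrak S^\diamond$ is separated. ∎

*Proof of Theorem A.* **Necessity.** Take $\mathfrak X=\mathfrak Y$, and use affine opens in (c). The conditions follow from (V3) and Lemma 2.2.

**Sufficiency.** Proposition 3.2 gives a proper morphism $\pi:X\to Z_1$. This is the only use of valuativity, and properness of $X$ over $S$ can replace it.

Choose a finite affine cover $\{V_i\}$ of $Z=Y^{\rm red}$ such that each $V_i$ lies over an affine open of $\mathfrak S$ and has a quasi-affinoid tube. Let $\mathfrak X_i\subset\mathfrak X$ be the open formal subscheme on $\pi^{-1}(V_i)$. By (1), its analytic locus is the tube of $V_i$. By Lemma 2.1 and (B1), all the $\mathfrak X_i$ are positive after a further blow-up of $\mathfrak X$.

Take $q$ large enough that Proposition 4.1 applies to every $\mathfrak X_i$. With $Z_q$ as in (2), define a sheaf of rings on $|Z|$ by
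$$\mathcal B=\pi_*\mathcal O_{\mathfrak X}\times_{\pi_*\mathcal O_X}\mathcal O_{Z_q}.\tag{4}$$

By Proposition 4.1, $B=\mathcal B(V_i)$ is a Noetherian complete adic ring with $|\operatorname{Spf}B|=|V_i|$, and $\mathfrak X_i\to\operatorname{Spf}B$ is proper. The three sheaves on the right of (4) are therefore coherent on $\operatorname{Spf}B$ [EGA, 3.4.2], and so is $\mathcal B|_{V_i}$. The map $\mathcal O_{\operatorname{Spf}B}\to\mathcal B|_{V_i}$ is bijective on global sections, hence an isomorphism. On every chart the topology is defined by $\ker(\mathcal B\to\mathcal O_{Z_q})$.

Thus $\mathfrak Y=(|Z|,\mathcal B)$ is a separated fft formal $\mathfrak S$-scheme with reduction $Z_q$. The morphism $\mathfrak X\to\mathfrak Y$ identifies $U$ with $\mathfrak Y^{\rm an}$. By (1), $Y$ and $\mathfrak Y^\diamond$ have the same specializations. Lemmas 2.2 and 5.1 now give $Y\cong\mathfrak Y^\diamond$.

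Finally, suppose that $Y$ is formally adic. Then (d) holds by Lemma 2.2. The morphism $\mathfrak Y\to\mathfrak S$ preserves analytic points, so it is adic. ∎

Note that (4) may be formed using any further admissible blow-up of $\mathfrak X$, provided $q$ is then chosen large enough.

**Proposition 5.2.** *In Theorem A, suppose that $\mathfrak S$ is excellent, $U$ is reduced and $Y$ is thick. Then $Y$ has a saturated model with analytic locus $U$. It is unique up to a unique isomorphism respecting the identifications with $Y$ and $U$.*

*Proof.* **Existence.** Start with any model $\mathfrak Y$ with analytic locus $U$. Divide its structure sheaf by the sections killed by an ideal of definition. This changes neither $U$ nor, by thickness, the reduction. Now $\mathcal O_{\mathfrak Y}\subset\mathcal A:=\operatorname{sp}_*\mathcal O_U^+$, so $\mathfrak Y$ is reduced. It is excellent, since adic completions of excellent rings are excellent [KS].

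For such $\mathfrak Y$, the algebra $\mathcal A$ and its ideal $\mathcal A^{\circ\circ}=\operatorname{sp}_*\mathcal O_U^{\circ\circ}$ are coherent, and $\mathcal A/\mathcal O_{\mathfrak Y}$ is killed by an ideal of definition. This follows from finiteness of normalized blow-ups; see [Tak, Proposition 2.5, Lemma 2.6] and their proofs. By thickness, $\mathcal O_{\mathfrak Y_{\rm red}}\subset\mathcal A/\mathcal A^{\circ\circ}$.

The sections of $\mathcal A/\mathcal A^{\circ\circ}$ having some $q$-th power in $\mathcal O_{\mathfrak Y_{\rm red}}$ form a coherent subalgebra. Let $\mathcal B'\subset\mathcal A$ be its preimage. Then $\operatorname{Spf}_{\mathfrak Y}\mathcal B'$ is saturated. It has the same analytic locus, perfected reduction and specializations as $\mathfrak Y$. So it represents $Y$ by Lemma 5.1.

**Uniqueness.** Let $\mathfrak Y$ be saturated, and let $V\subset Z$ be an affine open with tube $W$. We claim that
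$$\mathcal O_{\mathfrak Y}(V)=\{f\in\mathcal O^+(W):\ f\text{ induces }x\mapsto\sigma(x)^*a\text{ for some }a\in\mathcal O_Z(V)\}.$$
The inclusion $\subset$ is clear. Conversely, given $f$ and $a$, some $a^q$ lifts to $g\in\mathcal O_{\mathfrak Y}(V)$. Then $f^q-g\in\mathcal O^{\circ\circ}(W)$. Hence $f^q\in\mathcal O_{\mathfrak Y}(V)$, and so $f\in\mathcal O_{\mathfrak Y}(V)$.

The right side depends only on $Y$ and $U$. So does its ideal of definition $\mathcal O^{\circ\circ}(W)$. ∎

*Proof of Corollary B.* Let $V\subset Y^{\rm red}$ be an open lying over an affine open of $\mathfrak S$. By Proposition 3.2, its tube is a quasicompact open in the analytic locus of an affine open of $\mathfrak X$. So (c) holds. Since $X$ is proper over $S$ and $Y$ is formally adic, Theorem A gives part 1.

If $Y$ is thick, the morphism $\pi$ of Proposition 3.2 is surjective. Its source is proper over $S$, so its target is too. This gives part 2.

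Part 3 follows from Proposition 5.2, because formal schemes with maximal good covers are saturated [Tak, Lemmas 5.30, 5.31]. ∎

**Example 5.3.** The reduced excellent ring $R=\mathbb Z_p\langle x^2,x^3\rangle$ has no good cover. Indeed, axiom (unifsec) of [Tak] would give a perfectoid Tate $R[1/p]$-algebra $P$ with an $R[1/p]$-linear retraction $s:P\to R[1/p]$. Perfectoid Tate rings are seminormal [KL, Theorem 3.7.4]. So there is $y\in P$ with $y^2=x^2$ and $y^3=x^3$. Then $x^2s(y)=x^3$ in $R[1/p]$, which is impossible.

**Example 5.4.** Let $\mathfrak X$ be the $p$-adic completion of $\mathbb P^1_{\mathbb Z_p}$. Let $Y$ be the quotient of $\mathfrak X^\diamond$ by the closed equivalence relation $\Delta\cup(X^\diamond\times X^\diamond)$. By Lemma 2.3, $Y$ is a prekimberlite, formally adic over $\operatorname{Spd}\mathbb Z_p$, with reduction $\operatorname{Spec}\mathbb F_p$. It is proper over $\operatorname{Spd}\mathbb Z_p$, and it satisfies (a), (b) and (d). A representing fft formal scheme would be finite over $\mathbb Z_p$, whereas $Y^{\rm an}$ is the projective line. So (c) cannot be dropped.

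## 6. Proof of Theorem C

Let $k$ be the residue field of $F$ and put $q_F=|k|$. Let $\mathcal H\subset\mathcal G_k$ be the image of $\mathcal G'_k$; it is a parabolic subgroup. For a perfectoid $O_F$-algebra $A$, let $\xi$ generate the kernel of $W_{O_F}(A^\flat)\to A$, and let $\xi_0$ be its image in $A^\flat$. Subscripts $\eta$ and $s$ denote the fibres over $\operatorname{Spd}\mathbb Q_p$ and $\operatorname{Spd}\mathbb F_p$.

We quote three results, none of which involves good covers.

**(L1)** For a $p$-adic perfectoid $O_F$-algebra $A$, shtukas on $\operatorname{Spd}A$ are equivalent to torsors $M$ over $W_{O_F}(A^\flat)$ with an isomorphism $\varphi^*M[1/\xi]\cong M[1/\xi]$ ([Güt]; see [Tak, Proposition 6.4]).

**(L2)** $Y_\eta$ is finite étale over $\mathfrak S^\diamond_\eta$. Moreover, $Y$ is a closed subsheaf of a small v-sheaf $Y'$, separated over $\mathfrak S^\diamond$, with $Y'_s=Y_s$ [Tak, Lemma 6.10, Proposition 6.11].

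**(L3)** Let $\operatorname{Spf}A\to\mathfrak S$ be given with $A$ perfectoid, and let $M$ correspond to $\mathcal P|_A$. Then $Y'_A$ is the pullback to $\operatorname{Spd}A^\flat$ of the v-sheaf of the projective $A^\flat$-scheme $M_{A^\flat}/\mathcal H$. A level structure maps to the $\mathcal H$-reduction that it induces [Tak, Proposition 6.12 and its proof].

**Step 1: representability.** Apply (L2) and (L3) to the affine opens of $S^{\rm perf}$. This shows that $Y_s=Z^\diamond$, where $Z$ is the perfection of a flag bundle over $S^{\rm perf}$.

Next let $T=\operatorname{Spa}(P,P^+)\to Y$ be a map with $T$ totally disconnected. Its composite to $\mathfrak S^\diamond$ comes from a $P^+$-point of $\mathfrak S$. Since open covers of $T$ split, (L3) shows that $T\to Y'$ comes from a $P^{\flat+}$-point of a flag bundle. So it extends to $\operatorname{Spd}P^+\to Y'$.

At a geometric point of $\operatorname{Spd}P^+$ outside $T$, every topologically nilpotent element of $P^+$ vanishes, including $p$. Such a point maps to $Y'_s=Y_s$. By (V1), the extension factors through $Y$. So $Y$ is v-formalizing, and Lemma 2.3 applies.

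By (L2) and [Sch, Lemma 15.6], $Y^{\rm an}=U^\diamond$ with $U$ finite étale over $\mathfrak S^{\rm an}$. The corresponding coherent $\mathcal O_{\mathfrak S}[1/p]$-algebra has a coherent lattice $\mathcal M$: local lattices can be glued by extending coherent subsheaves modulo a power of $p$. For $n\gg0$, the lattice $\mathcal O_{\mathfrak S}\cdot1+p^n\mathcal M$ is a subalgebra, and it defines a finite model of $U$.

Corollary B now represents $Y$. The model is proper because $Z$ is perfectly proper over $S$.

**Step 2: a line bundle on the reduction.** Let $\chi$ be the $k$-rational character of $\mathcal H$ defining the anticanonical bundle of $\mathcal G_k/\mathcal H$, which is ample.

Given a $\mathcal G'$-torsor $M'$ with Frobenius as in (L1), push out $M'_{A^\flat}$ along $\mathcal G'_k\to\mathcal H\xrightarrow{\chi}\mathbb G_m$. This gives an invertible $A^\flat$-module $L$. Since $\varphi^*L=L^{\otimes q_F}$, the Frobenius of $M'$ trivializes
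$$N=L^{\otimes(q_F-1)}$$
over $A^\flat[1/\xi_0]$. These constructions commute with base change. On $Z$ they give a line bundle $N_Z$ that is ample over $S$.

Let $T=\operatorname{Spa}(P,P^+)\to U$ be a map with $T$ totally disconnected. It is formalizable by Step 1, and $\xi_0$ is a pseudo-uniformizer of $P^\flat$. We therefore get an invertible $P^{\flat+}$-submodule $N_T\subset P^\flat$ whose reduction to $\widetilde P^+$ is the pullback of $N_Z$.

Let $e$ generate $N_Z$ on an open $V$, and let $x$ be a geometric point of the tube of $V$. Lift $\sigma(x)^*e$ to a generator $\tilde e$ of $N_x\subset C^\flat$, and put
$$e(x)=[\tilde e^{\,\sharp}]\in C^\times/(1+C^{\circ\circ}).$$
This class is independent of the lift, so $e$ defines a function of type (ii). The lift can be chosen locally on $T$, on rational subsets $\{|g|=1\}$ as in Proposition 3.2. Hence Lemma 3.1 applies to this function. For $c\in\mathcal O(V)^\times$ we have $(ce)(x)=\sigma(x)^*c\cdot e(x)$.

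**Step 3: lifting the line bundle.** Choose the cover $\{V_i\}$ in the proof of Theorem A so that $N_Z|_{V_i}$ has a generator $e_i$. By Lemma 3.1 and (B1), after a blow-up there are an integer $m\geq1$, finite open covers $\{\mathfrak X_{ij}\}_j$ of $\mathfrak X_i$, and units $f_{ij}$ on $\mathfrak X_{ij}^{\rm an}$ inducing $e_i^m$.

The ratios $f_{ij}/f_{i'j'}$ are units of $\mathcal O^+$. After another blow-up they are units of $\mathcal O_{\mathfrak X}$. By (B2), they reduce to $\pi^*(e_i/e_{i'})^m$ on $X^{\rm perf}$. Form $\mathfrak Y$ from this blow-up by (4).

For fixed $i$, the cocycle $f_{ij}/f_{ij'}$ takes values in $1+\mathcal I$. By Proposition 4.1(3), for large $q'$ there are $u_{ij}\in\Gamma(\mathfrak X_{ij},1+\mathcal I)$ such that
$$g_i=u_{ij}f_{ij}^{q'}$$
is independent of $j$. Take $q'$ so large that also $(e_i/e_{i'})^{mq'}\in\mathcal O_{Z_q}^\times$ for all $i,i'$. By (4), the pairs
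$$\bigl(g_i/g_{i'},\ (e_i/e_{i'})^{mq'}\bigr)$$
form a cocycle in $\mathcal O_{\mathfrak Y}^\times$.

The resulting line bundle $\mathcal N$ restricts to $N_Z^{\otimes mq'}$ on $Z$. Ampleness is insensitive to perfection and to nilpotents, so $\mathcal N$ is relatively ample. The $g_i$ trivialize it on $U$. ∎

Let $\mathfrak Y^{\rm fl}\subset\mathfrak Y$ be cut out by the $p$-power torsion. In the v-sheaf of a Noetherian $p$-torsion-free $p$-adic formal scheme, the generic fibre is dense [Tak, Lemma 3.8]. So $\mathfrak Y^{\rm fl}$ represents the v-closure considered in [Tak, Theorem 2].

## 7. Proof of Theorem D

Let $E$ be the completion of the reflex field at a place above $p$, with residue field $k$. Let $\mathcal G',\mathcal G$ be the parahoric group schemes of $\mathsf K_p',\mathsf K_p$. Put $\mathsf K=\mathsf K_p\mathsf K^p$ and $\mathsf K'=\mathsf K'_p\mathsf K^p$, with $\mathsf K^p$ sufficiently small.

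A canonical system consists of normal, flat, separated $O_E$-models of finite type with the following properties ([PR]; see [Tak, §6.6]).

* (0) The prime-to-$p$ Hecke maps extend to finite étale maps.
* (1) For a discrete valuation ring $R$ of mixed characteristic over $O_E$, every $R[1/p]$-point of $\varprojlim_{\mathsf K^p}\mathscr S_{\mathsf K}$ extends to an $R$-point.
* (2) The shtuka on the generic fibre extends to a shtuka $\mathcal P_{\mathsf K}$ on the model, bounded by the local model.
* (3) The formal neighbourhood of each $\bar k$-point is isomorphic, compatibly with shtukas, to that of the base point of an integral local Shimura variety $\mathcal M^{\rm int}_{\mathcal G,b,\mu}$.

We use that the formal neighbourhood of any $\bar k$-point of $\mathcal M^{\rm int}_{\mathcal G',b,\mu}$ has nonempty connected generic fibre ([PR, Proposition 3.4.1]; see also [GL]).

Apply Theorem C to the $p$-adic completion $\mathfrak S$ of $\mathscr S_{\mathsf K}$ and to $\mathcal P_{\mathsf K}$. Keep the notation $Y,Z,U,\mathfrak Y,\mathcal N$ of §6.

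By (SV5), the tower at $p$ is a $\mathsf K_p$-torsor over $\operatorname{Sh}_{\mathsf K}$, and this torsor defines the generic shtuka [PR, Proposition 4.1.2]. Level structures on the generic shtuka are reductions of the torsor to $\mathsf K'_p$. So $U$ is the restriction of $\operatorname{Sh}_{\mathsf K'}\to\operatorname{Sh}_{\mathsf K}$ to $\mathfrak S^{\rm an}$. In particular $U$ is smooth. Let $\mathfrak Y^\nu$ be the normalization of $\mathfrak Y^{\rm fl}$. It is finite over $\mathfrak Y$ and has generic fibre $U$.

**Step 1: $\mathfrak Y^\nu$ represents the bounded level structures.** Let $Y^\mu\subset Y$ be the closed subsheaf where the $\mathcal G'$-shtuka is bounded by the local model for $\mathcal G'$. It contains $U^\diamond$. Its special fibre is $(Z^\mu)^\diamond$ for a closed subscheme $Z^\mu\subset Z$, because bounds on relative position are Zariski closed (as in the proof of [Tak, Theorem 6.21]). By density of the generic fibre, $(\mathfrak Y^\nu)^\diamond$ maps into $Y^\mu$.

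Let $y\in Z^\mu(\bar k)$. The sheaf $\mathcal M^{\rm int}_{\mathcal G',b,\mu}$ parametrizes bounded level structures on the universal shtuka over $\mathcal M^{\rm int}_{\mathcal G,b,\mu}$. So property (3) for $\mathscr S_{\mathsf K}$ identifies the formal neighbourhood of $y$ in $Y^\mu$ with a formal neighbourhood in $\mathcal M^{\rm int}_{\mathcal G',b,\mu}$, compatibly with shtukas. After $\sigma$-conjugating $b$, we may take the latter to be the neighbourhood of the base point.

The generic fibre of this neighbourhood is therefore nonempty and connected. It is also the disjoint union of the open tubes of the points of $\mathfrak Y^\nu(\bar k)$ above $y$. Each of these tubes is nonempty by flatness. So exactly one point lies above $y$.

A finite morphism of finite type $k$-schemes that is bijective on $\bar k$-points is a universal homeomorphism, hence an isomorphism on perfections. Thus $(\mathfrak Y^\nu_{\rm red})^{\rm perf}=Z^\mu$. The qcqs map $(\mathfrak Y^\nu)^\diamond\to Y^\mu$ is now bijective on geometric points, so it is an isomorphism [Sch, Lemma 12.5].

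**Step 2: algebraization as a scheme.** Let $\mathscr T$ be the normalization of $\mathscr S_{\mathsf K}$ in $\operatorname{Sh}_{\mathsf K',E}$. It is finite over $\mathscr S_{\mathsf K}$. Both $\widehat{\mathscr T}$ and $\mathfrak Y^\nu$ are normal flat models of $U$, so their structure sheaves are the direct images of $\mathcal O_U^+$. Hence there is a proper morphism $f:\mathfrak Y^\nu\to\widehat{\mathscr T}$ with $f_*\mathcal O=\mathcal O$.

Pull $\mathcal N$ back to $\mathfrak Y^\nu$. Its generic trivialization, multiplied by a power of $p$, embeds it as an open invertible ideal. This ideal is $f$-ample.

By [EGA, 5.4.5], over each affine open of $\widehat{\mathscr T}$ the formal scheme $\mathfrak Y^\nu$ is the completion of $\operatorname{Proj}\bigoplus_n f_*\mathcal N^n$. After replacing $\mathcal N$ by a power, this graded algebra is generated in degree one. It is then the Rees algebra of the open coherent ideal $\mathcal K=f_*\mathcal N$.

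The ideal $\mathcal K$ contains a power of $p$, so it comes from an ideal on $\mathscr T$ containing that power. Put
$$\mathscr S_{\mathsf K'}=\operatorname{Bl}_{\mathcal K}\mathscr T.$$
This is a flat $O_E$-scheme, projective over $\mathscr S_{\mathsf K}$. Its generic fibre is $\operatorname{Sh}_{\mathsf K',E}$ and its completion is $\mathfrak Y^\nu$. Both are normal, so $\mathscr S_{\mathsf K'}$ is normal.

**Step 3: the axioms.** Properties (2) and (3) follow from Step 1.

For (0), consider a Hecke map $\mathscr S_{\mathsf K_0}\to\mathscr S_{\mathsf K_1}$. It is finite étale, and it pulls $\mathcal P_{\mathsf K_1}$ back to $\mathcal P_{\mathsf K_0}$ [PR, Theorem 2.7.7, Proposition 4.1.2]. The two schemes
$$\mathscr S_{\mathsf K_0'}\qquad\text{and}\qquad\mathscr S_{\mathsf K_1'}\times_{\mathscr S_{\mathsf K_1}}\mathscr S_{\mathsf K_0}$$
are blow-ups of the same normalization, in ideals containing a power of $p$. Their completions are normal and flat and represent the same v-sheaf. So the completions are canonically isomorphic, by full faithfulness of $(-)^\diamond$ on such formal schemes [SW, Proposition 18.4.1].

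Each of the two ideals is therefore invertible on the other blow-up. The universal property identifies the two schemes, compatibly with their generic fibres. This gives finite étale Hecke maps at level $\mathsf K'_p$. They satisfy the required compatibilities because they do so on generic fibres.

Finally, (1) follows from (1) at level $\mathsf K_p$ and the valuative criterion for the proper maps $\mathscr S_{\mathsf K'}\to\mathscr S_{\mathsf K}$. ∎
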